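\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\title{Average size of $p$-Selmer groups of elliptic curves\\ over function fields, ordered by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that over function fields, the average size of Selmer groups predicted by Poonen and Rains can fail when elliptic curves are ordered by conductor. Over a function field of genus $g$ and characteristic $p\equiv 5 \pmod 6$, with large constant field $\mathbb{F}_q$, the upper limit of the average size of the $p$-Selmer group is at least $q^{g-1}/2^{g+1}$. The predicted value is $p+1$.
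\end{abstract}

\section{Introduction}

Most of what is known about the average rank of elliptic curves comes from the average size of Selmer groups. Poonen and Rains \cite{PR} conjecture that for every global field $K$ and every prime $p$, the characteristic of $K$ included, the average size of $\Sel_p(E)$ is $p+1$ when the elliptic curves $E/K$ are ordered by height; see also \cite{BKLPR}. For $K=\mathbb{Q}$ and $p\le 5$ this is a theorem of Bhargava and Shankar \cite{BS}. Over function fields, bounds were obtained by de Jong \cite{dJ}, by H\`{\^o}, L\^e H\`ung and Ng\^o \cite{HLN}, and by Achenjang \cite{Ach}. Bhargava, Shankar and Wang \cite{BSW} have established the conjecture for $p\leq 5$ over all global fields of characteristic not $2$, $3$ or $5$. Landesman \cite{Lan} obtains the predicted value, for $p$ prime to the characteristic, in the limit where the constant field grows first.

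The other classical way of ordering elliptic curves is by conductor. It is commonly expected that this makes no difference to such averages, and Shankar, Shankar and Wang \cite{SSW} have confirmed this for the $2$-Selmer group in large families over $\mathbb{Q}$. The purpose of this paper is to show that over function fields the expectation is false.

\begin{thm*}
There is an absolute constant $q_0$ with the following property. Let $K$ be a global function field of genus $g$ and characteristic $p\equiv 5\pmod 6$, with constant field $\mathbb{F}_q$, $q\geq q_0$. When elliptic curves over $K$ are ordered by conductor, the upper limit of the average size of their $p$-Selmer groups is at least $q^{g-1}/2^{g+1}$. In particular, the average is not $p+1$ if $g\geq 3$.
\end{thm*}

Curves whose $j$-invariant is a non-constant $p$-th power are left out here, since otherwise infinitely many curves would share a conductor. Subsection~\ref{subsec:results} contains the precise statements. They show that in every genus all moments of order greater than $1$ are infinite. They also show that already for $K=\mathbb{F}_q(t)$, with $q/p$ large, the value $p+1$ cannot be correct for both orderings.

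The reason is a coincidence of exponents. The number of curves whose conductor has norm at most $X$ is of order $X^{5/6}$, as predicted over $\mathbb{Q}$ by Brumer--McGuinness \cite{BM} and Watkins \cite{Wat}. Among them we find on the order of $X^{1/2}$ supersingular curves, each carrying $X^{1/3}$ Selmer classes. The Riemann--Roch constants in the two counts differ by a factor $q^{g-1}$.

We emphasize the limits of this result. It falls short of the conjecture of Poonen and Rains for the ordering by height, which we neither prove nor disprove, and it says nothing about ranks. Our curves have density zero, so they do not contradict the conjectured distribution of Selmer groups. Each of them is a Frobenius twist of a curve of smaller height, so the argument does not apply if one keeps only a curve of minimal height in each isogeny class.

Several ingredients are known. The use of differentials in descent at the characteristic is taken from Ulmer \cite{Ulm91}, and the growth of Tate--Shafarevich groups under Frobenius twists appears in \cite{Ulm19}. That the Cartier operator of a cyclic cover can be forced to have a large kernel is familiar from \cite{Bouw, Elk}. The set-up for counting Weierstrass models follows \cite{HLN}. What we add is the comparison with the number of all curves of bounded conductor, for which an upper bound with an accurate constant is needed.

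\paragraph{Notations:} $k=\mathbb{F}_q$ has characteristic $p\geq 5$, and $C$ is a smooth, projective, geometrically connected curve of genus $g$ over $k$. Its function field is $K$, its zeta function is $\zeta_C$, and its class number is $h$, so that there are $h$ line bundles of each degree. For a place $v$ we write $|v|=q^{\deg v}$. Cohomology of group schemes is flat cohomology. The constants implied by $O$, $o$ and $\ll$ may depend on $C$ and $k$, while $A_1,A_2,A_3$ are absolute constants.

\section{Elliptic curves over $K$}

\subsection{Height and conductor}

An elliptic curve $E$ over $K$ has a minimal Weierstrass model $y^2=x^3+ax+b$, where $\cL$ is a line bundle on $C$, $a\in H^0(C,\cL^{4})$ and $b\in H^0(C,\cL^{6})$; see \cite[\S 2]{HLN}. Minimality means that no place has both $v(a)\geq 4$ and $v(b)\geq 6$. The curve determines $\cL$, and it determines $(a,b)$ up to the action $c\cdot(a,b)=(c^4a,c^6b)$ of $k^\times$, with stabilizer $\Aut(E)$. We count $E$ with weight $1/|\Aut(E)|$, and call the weighted number of elements of a set its \emph{mass}. For fixed $\cL$, the mass is the number of pairs $(a,b)$ divided by $q-1$.

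The \emph{height} of $E$ is $d(E)=\deg\cL$. The conductor exponent $f_v$ is $0$, $1$ or $2$ according as the reduction at $v$ is good, multiplicative or additive, and we put $N(E)=\sum_v f_v\deg v$.

\begin{defn}
Let $\Delta=-(4a^3+27b^2)$. The \emph{defect} of $E$ at $v$ is $\delta_v=v(\Delta)-f_v\geq 0$. The total defect is
\[
\delta(E)=\sum_v\delta_v\deg v=12\,d(E)-N(E).
\]
\end{defn}

\begin{defn}
The curve $E$ is \emph{admissible} if $j(E)\in k$ or $j(E)\notin K^p$.
\end{defn}

By Szpiro's inequality, there are only finitely many admissible curves of bounded conductor.

\subsection{Statements of the main theorems}\label{subsec:results}

The $p$-Selmer group of $E$ is
\[
\Sel_p(E)=\ker\Big(H^1(K,E[p])\to\prod_v H^1(K_v,E)\Big).
\]
For a real number $r\geq 1$, let $\AS_r(N)$ be the weighted average of $|\Sel_p(E)|^r$ over the admissible curves with $N(E)\leq N$, and let $\AS=\AS_1$. Let $\AS^{\mathrm{ht}}(d)$ be the weighted average of $|\Sel_p(E)|$ over the admissible curves of height at most $d$. Put
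\[
c_C=\frac{1-q^{-10}}{\zeta_C(2)\,\zeta_C(7/6)^6}.
\]
Throughout this subsection we assume that $p\equiv 5\pmod 6$ and that $q\geq q_0$, where $q_0$ is a sufficiently large absolute constant. The size of $q_0$ is governed by case 2 of subsection~\ref{subsec:count}.

\begin{thm}\label{thm:main}
Write $N=12d+i$ with $0\leq i\leq 11$. As $N\to\infty$, we have
\[
\AS_r(N)\geq (c_C+o(1))\,q^{\,g-1+4(r-1)d-5i/6}.
\]
\end{thm}

\begin{cor}
We have
\[
\limsup_{N\to\infty}\AS(N)\geq \frac{q^{g-1}}{2^{g+1}}
\qquad\text{and}\qquad
\liminf_{N\to\infty}\AS(N)\geq \frac{q^{g-11}}{2^{g+1}}.
\]
For every $r>1$ and every $g$, we have $\AS_r(N)\to\infty$.
\end{cor}

\begin{proof}
By Weil's theorem, for real $s>1$,
\begin{equation}\label{eq:zeta}
\zeta_C(s)\leq\frac{(1+q^{1/2-s})^{2g}}{(1-q^{-s})(1-q^{1-s})}.
\end{equation}
Hence $c_C\geq 2^{-g-1}$ if $q_0$ is large enough, and theorem~\ref{thm:main} gives the result.
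\end{proof}

If $g\geq3$, then $q^{g-1}/2^{g+1}\geq q^2/16>p+1$, which proves the theorem of the introduction. In small genus we can still compare the two orderings.

\begin{thm}\label{thm:compare}
There is a constant $T$, depending only on $g$, such that
\[
\limsup_{N\to\infty}\AS(N)\geq
\frac{\liminf_{d\to\infty}\AS^{\mathrm{ht}}(d)+q^{g-1}/T}{1+Tq^{-2}}.
\]
In particular, if $q^{g+1}>T^2(p+1)$, then $\AS(N)$ and $\AS^{\mathrm{ht}}(d)$ do not both tend to $p+1$.
\end{thm}

Section~\ref{sec:ss} gives a lower bound for the numerators of these averages. Sections~\ref{sec:density} and~\ref{sec:counting} give an upper bound for the denominators.

\section{Supersingular curves}\label{sec:ss}

In this section $p\equiv5\pmod 6$, so that the curve $E_0:y^2=x^3+1$ over $k$ is supersingular.

\subsection{A family with small conductor}

Let $d\geq 1$, let $\cL$ be a line bundle of degree $d$, and let $b\in H^0(C,\cL^6)$ be a non-zero section with reduced divisor $D$. The triple $(\cL^5,0,b^5)$ is minimal, and defines an admissible curve
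\[
E_b:\ y^2=x^3+b^5.
\]
It has additive reduction along $D$ and good reduction elsewhere. Thus
\[
d(E_b)=5d\qquad\text{and}\qquad N(E_b)=12d.
\]
Let $S_d$ be the set of isomorphism classes obtained as $\cL$ and $b$ vary.

\begin{prop}\label{prop:mass}
As $d\to\infty$, the mass of $S_d$ is
\[
\big(\zeta_C(2)^{-1}+o(1)\big)\,\frac{h\,q^{6d+1-g}}{q-1}.
\]
\end{prop}

\begin{proof}
Curves with $j=0$ are classified by $K^\times/K^{\times6}$, and all of them have automorphism group $\mu_6(k)$. The fifth power map is a bijection of $K^\times/K^{\times6}$. Hence $S_d$ has the same mass as the set of curves with minimal triples $(\cL,0,b)$, and it remains to count the sections $b$.

For fixed $\cL$, M\"obius inversion over effective divisors $Z$ gives their number as
\[
\sum_{\deg Z\leq 3d}\mu(Z)\big(q^{h^0(\cL^6(-2Z))}-1\big).
\]
By Riemann--Roch, the term in parentheses is $q^{6d+1-g-2\deg Z}+O(1)$. The sum is therefore $\zeta_C(2)^{-1}q^{6d+1-g}+O(q^{3d})$.
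\end{proof}

\subsection{The Cartier operator on the sextic cover}

Fix $\cL$ and $b$ as above. Trivialize $\cL$ at the generic point, so that $b\in K$. Let $\widetilde K=K(s)$ with $s^6=b$, and let $\widetilde C\to C$ be the corresponding cover. It has degree $6$, is totally ramified along $D$, and is unramified elsewhere. For $1\leq i\leq5$, let $W_i$ be the space of regular differentials on $\widetilde C$ of the form $\theta/s^i$ with $\theta\in\Omega_{K/k}$.

We write $\mathcal{C}$ for the Cartier operator. Recall that it is additive, satisfies $\mathcal{C}(u^p\eta)=u\,\mathcal{C}(\eta)$, preserves regularity, and commutes with separable field extensions. Its kernel on rational differentials consists of the exact ones.

\begin{lem}\label{lem:cartier}
The kernel of $\mathcal{C}$ on $W_5$ has at least $q^{4d}$ elements.
\end{lem}

\begin{proof}
We first check that $W_i\cong H^0(C,\Omega_C\otimes\cL^i)$. Since $s$ transforms as a section of $\cL$, this is clear away from $D$. Near a point of $D$, after a local trivialization of $\cL$, the functions $s$ and $t=s^6$ are uniformizers on $\widetilde C$ and $C$. The form $t^n\,dt/s^i=6s^{6n+5-i}\,ds$ is regular exactly when $n\geq0$, as required. Hence $\dim_kW_i=id+g-1$.

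Since $s^{-5}=s^{-p}\,b^{(p-5)/6}$, we have
\[
\mathcal{C}(\theta/s^5)=s^{-1}\,\mathcal{C}\big(b^{(p-5)/6}\theta\big).
\]
Thus $\mathcal{C}$ maps $W_5$ to $W_1$, and its kernel has at least $|W_5|/|W_1|=q^{4d}$ elements.
\end{proof}

\subsection{Link to $p$-Selmer groups}

\begin{prop}\label{prop:selmer}
Every $E\in S_d$ satisfies $|\Sel_p(E)|\geq q^{4d}$.
\end{prop}

\begin{proof}
Let $E=E_b$. The Frobenius kernel of a supersingular elliptic curve is the group scheme of height one attached to its Lie algebra, on which the $p$-operation is zero. The basis of the Lie algebra dual to $dx/y$ therefore identifies this kernel with $\alpha_p$. We make this identification for both $E$ and $E_0$. Recall that $H^1(F,\alpha_p)=F/F^p$ for any field $F$ of characteristic $p$.

Over $\widetilde K$ we have the isomorphism
\[
\varphi:E\to E_0,\qquad (x,y)\mapsto(x/s^{10},\,y/s^{15}),
\]
and $\varphi^*(dx/y)=s^5\,dx/y$. So $\varphi$ acts on $\alpha_p$ as multiplication by $s^5$, and on $H^1(\widetilde K,\alpha_p)$ as multiplication by $s^{5p}$.

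Let $\eta=\theta/s^5\in W_5$ be killed by $\mathcal{C}$. The differential
\[
s^{-5p}\eta=b^{-5(p+1)/6}\,\theta
\]
lies in $\Omega_{K/k}$ and is also killed by $\mathcal{C}$. It therefore equals $df$ for some $f\in K$, unique modulo $K^p$. Let $\xi_\eta$ be the image of $f$ under
\[
K/K^p=H^1(K,\alpha_p)\to H^1(K,E[p]).
\]
This map is injective, because $E[p]/\alpha_p$ is infinitesimal and has no non-zero $K$-point. Hence $\eta\mapsto\xi_\eta$ is injective. By lemma~\ref{lem:cartier}, it remains to show that $\xi_\eta\in\Sel_p(E)$.

Let $w$ be a place of $\widetilde K$. The differential $d(s^{5p}f)=\eta$ is regular at $w$. All polar terms in the Laurent expansion of $s^{5p}f$ therefore have exponent divisible by $p$. As the residue field is perfect, $s^{5p}f\in\cO_w+\widetilde K_w^p$. Thus the class of $s^{5p}f$ comes from $H^1(\cO_w,\alpha_p)$, and its image in $H^1(\widetilde K_w,E_0)$ comes from $H^1(\cO_w,E_0)$. This last group vanishes by Lang's theorem and Hensel's lemma.

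Now let $v$ be a place of $K$. We have shown that the image of $\xi_\eta$ in $H^1(K_v,E)$ dies over $\widetilde K_w$ for every $w$ above $v$. By corestriction, it is killed by each $[\widetilde K_w:K_v]$, and hence by their sum, which is $6$. It is also killed by $p$, so it is zero.
\end{proof}

\section{On density}\label{sec:density}

A curve of conductor degree $N$ can have height much larger than $N/12$, provided that its defect is large. In this section we prepare two ways of showing that this is rare. We only assume $p\geq5$.

\subsection{Local densities}

\begin{lem}\label{lem:local}
Let $v$ be a place and $i\geq1$. The minimal pairs $(a,b)\in\cO_v^2$ with $\delta_v=i$ lie in a set of residue classes modulo $\mathfrak{m}_v^{i+1}$ of density at most $3|v|^{-i-1}$.
\end{lem}

\begin{proof}
Suppose that $a$ is a unit and $v(\Delta)\geq n\geq 1$. Then $(a,b)\equiv(-3u^2,2u^3)$ modulo $\mathfrak{m}_v^n$ for some unit $u$, and this condition has density at most $|v|^{-n}$. This treats the type $\mathrm{I}_n$, whose defect is $n-1$.

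A pair of type $\mathrm{I}_n^*$ with $n\geq1$ is obtained from such a pair by multiplying $a$ and $b$ by the square and the cube of a uniformizer. It has defect $n+4$, and satisfies a condition modulo $\mathfrak{m}_v^{n+3}$ of density at most $|v|^{-n-5}$.

The remaining types of positive defect are as follows.
\[
\begin{array}{c|cccccc}
\text{type}&\mathrm{III}&\mathrm{IV}&\mathrm{I}_0^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\ \hline
\delta_v&1&2&4&6&7&8\\
v(a)\geq&1&2&2&3&3&4\\
v(b)\geq&2&2&3&4&5&5
\end{array}
\]
In each column, the condition is defined modulo $\mathfrak{m}_v^{\delta_v+1}$ and has density at most $|v|^{-\delta_v-1}$. Finally, at most three types have a given defect.
\end{proof}

Define non-negative numbers $\gamma_\delta$ by
\begin{equation}\label{eq:gamma}
\sum_{\delta\geq0}\gamma_\delta U^\delta=\prod_v\Big(1+3\sum_{i\geq1}|v|^{-i-1}U^{i\deg v}\Big).
\end{equation}

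\begin{prop}\label{prop:small}
Let $d\geq g$ and $\delta\leq d$. The curves of height $d$ and total defect $\delta$ have mass at most
\[
\gamma_\delta\,\frac{h\,q^{10d+2-2g}}{q-1}.
\]
\end{prop}

\begin{proof}
Fix $\cL$ and the local defects $\delta_v$. Let $Z=\sum_{\delta_v>0}(\delta_v+1)v$, so that $\deg Z\leq2\delta\leq2d$. Since $4d-\deg Z>2g-2$, the space $H^0(C,\cL^4\oplus\cL^6)$ has dimension $10d+2-2g$ and surjects onto the sections over $Z$. Apply lemma~\ref{lem:local} at each point of $Z$, and sum over $\cL$ and $(\delta_v)$.
\end{proof}

\subsection{Maps with few points over $0$, $1728$ and $\infty$}

When the defect is large, the congruence conditions are no longer independent, and we count $j$-invariants instead. For $e\geq 1$, let $J(e,m)$ be the constructible set of separable maps $j:C_{\bar k}\to\mathbb{P}^1$ of degree $e$ having at most $m$ points over $\{0,1728,\infty\}$.

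\begin{lem}\label{lem:dim}
We have $\dim J(e,m)\leq m-e+2g+1$.
\end{lem}

\begin{proof}
The set $J(e,m)$ is covered by the images of finitely many schemes of the following kind. Such a scheme parametrizes a separable map $j$, together with $m'\leq m$ distinct points $x_i$, such that $j^*(0)$, $j^*(1728)$ and $j^*(\infty)$ are prescribed combinations of the $x_i$. Let $e_i$ be the prescribed multiplicity of $x_i$, so that $\sum e_i=3e$. It suffices to bound the dimension of the tangent spaces of these schemes.

A tangent vector consists of a section $\dot\jmath$ of $j^*T_{\mathbb{P}^1}$ and of vectors $\dot x_i\in T_{x_i}C$. Since $j$ is separable, there is an exact sequence
\[
0\to T_C\to j^*T_{\mathbb{P}^1}\to\cO_R\to0,
\]
where $R$ is the ramification divisor, of degree $2e+2g-2$. In local coordinates at $x_i$ and $j(x_i)$, write $j=z^{e_i}u(z)$ with $u(0)\neq0$. The tangent vector must satisfy
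\[
\dot\jmath\equiv-e_i\,u(0)\,\dot x_i\,z^{e_i-1}\pmod{z^{e_i}}.
\]
If $p\nmid e_i$, then $\ord_{x_i}R=e_i-1$. In this case $\dot\jmath$ has image zero in $\cO_{R,x_i}$, and $\dot x_i$ is determined by $\dot\jmath$. If $p\mid e_i$, then $\ord_{x_i}R\geq e_i$. In this case the image of $\dot\jmath$ lies in a subspace of $\cO_{R,x_i}$ of codimension $e_i$, and $\dot x_i$ contributes one more dimension. In both cases $x_i$ contributes at most $\ord_{x_i}R-(e_i-1)$.

The tangent space therefore has dimension at most
\[
h^0(T_C)+\deg R-\sum_i(e_i-1)\leq3+(2e+2g-2)-(3e-m').
\]
This is at most $m-e+2g+1$.
\end{proof}

To pass from dimensions to numbers of points, we use two standard facts. If a closed subset of $\mathbb{A}^n_{\bar k}$ is defined by equations of degree at most $t$, then the degrees of its irreducible components add up to at most $t^n$ \cite{Hei}. An irreducible closed subset of dimension $n'$ and degree $t'$ contains at most $t'q^{n'}$ points of $k^n$ \cite{LR}.

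\begin{prop}\label{prop:maps}
The number of maps in $J(e,m)$ defined over $k$ is $\ll A_1^e\,q^{m-e+e/300}$.
\end{prop}

\begin{proof}
Write $j=f_0/f_\infty$, where $f_0$ and $f_\infty$ are sections without common zero of a line bundle $\cM$ of degree $e$. The section $F=f_0f_\infty(f_0-1728f_\infty)$ has divisor
\[
D'+\sum_{i=1}^{900}iD_i,
\]
where $D_i$ is the reduced divisor of zeros of multiplicity exactly $i$, and all multiplicities in $D'$ exceed $900$.

The support of $D'$ has degree at most $e/300$, so it can be chosen in $\ll q^{e/300}$ ways. The multiplicities can then be chosen in at most $2^{3e}$ ways. The line bundles $\cM$ and $\cM_i=\cO(D_i)$ can be chosen in at most $h^{901}(3e+1)^{900}\ll2^e$ ways. Fix all these data, together with a section $G$ with divisor $D'$ and an isomorphism $\cM^3\cong\cO(D')\otimes\bigotimes_i\cM_i^{i}$.

Let $Y$ be the set of tuples $(f_0,f_\infty,g_1,\dots,g_{900})$ over $\bar k$, with $g_i$ a section of $\cM_i$, such that
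\[
f_0f_\infty(f_0-1728f_\infty)=G\prod_ig_i^{\,i}.
\]
It is defined by equations of degree at most $900^2$ in an affine space of dimension at most $5e+902$. Let $Y^\circ\subset Y$ be the open subset where $f_0$ and $f_\infty$ have no common zero and $f_0/f_\infty$ is separable. After a rescaling of $g_1$, every map with the given data comes from a $k$-point of $Y^\circ$.

The degrees of the $\cM_i$ and of the support of $D'$ add up to at most $m$. Hence $f_0/f_\infty$ defines a map $Y^\circ\to J(e,m)$. Its fibers have dimension at most $901$, since $j$ determines $(f_0,f_\infty)$ up to a scalar and leaves finitely many choices for the divisor of each $g_i$. By lemma~\ref{lem:dim}, $\dim Y^\circ\leq m-e+2g+902$. The two facts recalled above, applied to the components of $Y$ that meet $Y^\circ$, give
\[
|Y^\circ(k)|\ll900^{10e}\,q^{m-e}.
\]
Multiplying by the number of choices of the data proves the proposition.
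\end{proof}

\section{Counting}\label{sec:counting}

\subsection{The number of curves of bounded conductor}\label{subsec:count}

We put
\[
B(N)=\frac{h\,q^{5N/6+2-2g}}{q-1}.
\]

\begin{prop}\label{prop:count}
Let $q\geq q_0$.
\begin{enumerate}
\item[(i)] The admissible curves with $N(E)\leq N$ have mass at most
\[
\Big(\frac{\zeta_C(7/6)^6}{1-q^{-10}}+o(1)\Big)B(N).
\]
\item[(ii)] The admissible curves with $N(E)\leq12d$ and $d(E)>d$ have mass at most
\[
\big(T_1q^{-2}+o(1)\big)B(12d),
\]
where $T_1$ depends only on $g$.
\end{enumerate}
\end{prop}

\begin{proof}
We may ignore the finitely many curves of height less than $g$. The others fall into three cases, of which only the first will contribute.

\medskip\noindent\textbf{Case 1:} $\delta(E)\leq d(E)$. The condition $N(E)\leq N$ reads $12d(E)\leq N+\delta(E)$. By proposition~\ref{prop:small}, the mass in (i) is at most
\[
\frac{h\,q^{2-2g}}{q-1}\sum_{\delta\geq0}\gamma_\delta\sum_{12n\leq N+\delta}q^{10n}
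\leq\frac{B(N)}{1-q^{-10}}\sum_{\delta\geq0}\gamma_\delta\,q^{5\delta/6}.
\]
For $q\geq64$, formula \eqref{eq:gamma} gives
\[
\sum_{\delta\geq0}\gamma_\delta\,q^{5\delta/6}
=\prod_v\Big(1+3\sum_{i\geq1}|v|^{-1-i/6}\Big)
\leq\prod_v\big(1+6|v|^{-7/6}\big)\leq\zeta_C(7/6)^6.
\]

For (ii), evaluate \eqref{eq:gamma} at $U=q/2$. There are at most $(2g+2)q^n$ places of degree $n$, so
\[
\sum_{\delta\geq 0}\gamma_\delta\,(q/2)^\delta\leq\exp\Big(6\sum_v|v|^{-1}2^{-\deg v}\Big)\leq\exp(12g+12).
\]
A curve of height $d+n$ with $N(E)\leq12d$ has defect at least $12n$. The mass in (ii), divided by $B(12d)$, is therefore at most
\[
\sum_{n\geq1}q^{10n}\sum_{\delta\geq12n}\gamma_\delta
\leq\exp(12g+12)\sum_{n\geq1}\big(2^{12}q^{-2}\big)^n\leq T_1q^{-2}.
\]

\medskip\noindent\textbf{Case 2:} $\delta(E)>d(E)$ and $j(E)$ is not constant. Since $E$ is admissible, $j=j(E)$ is separable. Let $e$ be its degree, and let $n=d(E)$, so that $e\leq12n$. Let $m_0$ be the number of geometric points of multiplicative reduction. Let $m_1$ be the number of geometric points of additive reduction lying over $\{0,1728,\infty\}$, and let $m_2$ be the number of the other additive points. Then
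\[
N(E)=m_0+2(m_1+m_2)\qquad\text{and}\qquad m_0\leq e.
\]

At a point of good reduction, the order of $j$ is divisible by $3$ and the order of $j-1728$ is even. The number of points over $\{0,1728,\infty\}$ is thus at most $m_0+m_1+e/3+e/2$. By proposition~\ref{prop:maps}, the number of possible $j$ is
\[
\ll A_1^e\,q^{m_0+m_1-e/6+e/300}.
\]
Given $j$, the set of additive places can be chosen in $\ll2^{3e}q^{m_2}$ ways. Two curves with the same $j$ and the same additive places differ by a quadratic twist unramified outside these places, and there are $\ll2^{m_1+m_2}\leq2^{6n}$ such twists. The number of curves with given $n,e,m_0,m_1,m_2$ is therefore
\begin{equation}\label{eq:case2}
\ll A_2^n\,q^{m_0+m_1+m_2-e/6+e/300}.
\end{equation}

At a multiplicative point, $v(\Delta)$ equals the pole order of $j$. At an additive point, it exceeds that pole order by at most $10$. Hence $12n\leq e+10(m_1+m_2)$, which gives $\delta(E)\leq(e-m_0)+8(m_1+m_2)$. It follows that
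\[
\frac56N(E)-\Big(m_0+m_1+m_2-\frac e6\Big)
=\frac{e-m_0}{6}+\frac{2(m_1+m_2)}{3}\geq\frac{\delta(E)}{12}>\frac n{12}.
\]
Since $e/300\leq n/25$, the exponent of $q$ in \eqref{eq:case2} is at most $5N/6-n/24$.

For given $n$ there are $O(n^4)$ choices of $(e,m_0,m_1,m_2)$. So the number of curves of height $n$ in this case, with $N(E)\leq N$, is
\[
\ll\big(A_3\,q^{-1/24}\big)^n\,q^{5N/6}.
\]
We choose $q_0>A_3^{24}$, which makes these bounds summable over $n$. For each fixed $n$, the number of curves is bounded independently of $N$. By dominated convergence, this case contributes $o(B(N))$.

\medskip\noindent\textbf{Case 3:} $j(E)$ is constant. For each of the $q$ values of $j$, the curves are the twists of a constant curve by the classes in $K^\times/K^{\times w}$, where $w\in\{2,4,6\}$. The bad places are those at which the valuation of the class is not divisible by $w$, and all of them are additive. They form a reduced divisor of some degree $n\leq N/2$. There are $\ll q^n$ such divisors, and $\ll6^n$ classes for each. This case contributes $\ll(6q)^{N/2}=o(B(N))$.
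\end{proof}

\subsection{The average size of $p$-Selmer groups}

We can now prove theorem~\ref{thm:main}. Let $N=12d+i$. The curves in $S_d$ are admissible and have $N(E)=12d\leq N$. By propositions~\ref{prop:mass} and~\ref{prop:selmer},
\begin{align}
\sum_{E\in S_d}\frac{|\Sel_p(E)|^r}{|\Aut(E)|}
&\geq\big(\zeta_C(2)^{-1}+o(1)\big)\frac{h\,q^{6d+1-g+4rd}}{q-1}\notag\\
&=\big(\zeta_C(2)^{-1}+o(1)\big)\,q^{\,g-1+4(r-1)d}\,B(12d).\label{eq:numerator}
\end{align}
Since $B(N)=q^{5i/6}B(12d)$, dividing by the bound of proposition~\ref{prop:count}(i) gives the theorem. \qed

\subsection{Comparison with the ordering by height}

It remains to prove theorem~\ref{thm:compare}. Let $H(d)$ be the mass of the admissible curves of height at most $d$. Counting all pairs $(a,b)$ shows that $H(d)\leq2B(12d)$ for large $d$.

In the other direction, suppose that $\Delta$ has reduced divisor and $\deg\cL>0$. Then $(a,b)$ is minimal, and $j$ has a simple pole, so the curve is admissible. By \cite[\S5.2]{HLN}, as $\deg\cL\to\infty$ the proportion of such pairs tends to
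\[
\prod_v\big(1-2|v|^{-2}+|v|^{-3}\big)\geq\zeta_C(2)^{-3}.
\]
By \eqref{eq:zeta}, $\zeta_C(2)$ is bounded in terms of $g$. Hence $B(12d)\leq T_2H(d)$ for large $d$, with $T_2$ depending only on $g$.

Every curve of height at most $d$ has $N(E)\leq12d$. So does every curve in $S_d$, and these have height $5d>d$. By \eqref{eq:numerator} and proposition~\ref{prop:count}(ii),
\[
\AS(12d)\geq
\frac{\AS^{\mathrm{ht}}(d)\,H(d)+\big(\zeta_C(2)^{-1}+o(1)\big)q^{g-1}B(12d)}
{H(d)+\big(T_1q^{-2}+o(1)\big)B(12d)}.
\]
Divide the numerator and the denominator by $H(d)$, and use $1/2\leq B(12d)/H(d)\leq T_2$. This gives the inequality of theorem~\ref{thm:compare}, for a suitable $T$ depending only on $g$.

If both averages tended to $p+1$, that inequality would give $(p+1)Tq^{-2}\geq q^{g-1}/T$, that is, $q^{g+1}\leq T^2(p+1)$. This proves the last assertion. \qed

\end{document}
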